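\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathcal C}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\vskip 5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Holizing Cofinite Algebras by Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agler and McCarthy proved that the holomorphic functions on a hyperbolic
analytic curve lift to a finite codimensional subalgebra on the
desingularization, and that, under approximation hypotheses, all closed
unital subalgebras of finite codimension arise in this way. We give a short
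proof, in which interpolation replaces approximation. For hyperbolic
algebraic curves it shows that no approximation hypothesis is needed, and
that the realizing map can be taken to be polynomial.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A {\em hyperbolic algebraic curve} is a set $V=\CC\cap U$, where
$\CC\subseteq\C^n$ is algebraic of dimension one and $U\subseteq\C^n$ is open
and bounded. For any set $V\subseteq\C^n$, we write $O(V)$ for the algebra of
functions on $V$ that extend holomorphically near each point of $V$. Gluing
together finitely many points of a curve, or pinching it to make a cusp,
replaces $O(V)$ by a subalgebra of finite codimension. We are concerned with
this fact and its converse.

\begin{example}\label{ex1}
{\rm
Let $\alpha,\beta$ be distinct points of the unit disk $\D$, and let
\[
A=\{w\in O(\D): w(\alpha)=w(\beta)\}.
\]
Put $p(z)=(z-\alpha)(z-\beta)$. The polynomials that lie in $A$ form the
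algebra $\C+p\,\C[z]$, which is generated by $g_1=p$ and $g_2=zp$. Away from
$\alpha$ and $\beta$ we can recover $z$ as $g_2/g_1$. So $g=(g_1,g_2)$ glues
$\alpha$ to $\beta$ and identifies no other points of the plane. In
particular, $g(\partial\D)$ does not meet $g(\D)$. The set $g(\D)$ is a piece
of a nodal cubic, and its holomorphic functions lift to $A$.
}
\end{example}

The general case turns out to be hardly more difficult. We use the
terminology of J.~Agler and J.E.~McCarthy \cite{AM}. Riemann surfaces are
second countable, but need not be connected. If $h$ is a tuple of functions,
$\C[h]$ denotes the algebra of polynomials in its entries.

\begin{definition}
Let $S$ be a Riemann surface or a hyperbolic algebraic curve, and let
$U\subseteq\C^n$ be open and bounded. A holomorphic map $h:S\to U$ is a
{\em holomap} if it is proper and, off some finite set $E$, is an injective
immersion. We put
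\[
A_h=\{F\circ h: F\in O(h(S))\},
\]
and say that $h$ {\em holizes} this algebra.
\end{definition}

\begin{definition}
A subalgebra of $O(S)$ is {\em cofinite} if it is closed, contains $1$, and
has finite codimension. A Riemann surface $S$ is {\em good} if it has a
non-singular holomap $f$ for which $\C[f]$ is dense in $O(S)$. The topology is
that of locally uniform convergence.
\end{definition}

Our purpose is to give a simple proof of the holization theorem
\cite[Thm.~2.9]{AM}, which sets up the duality between curves and algebras
studied in that paper.

\vskip 5pt
\noindent{\bf Theorem~\ref{main}} {\em
(i) For every holomap $h$ on a Riemann surface $S$, the algebra $A_h$ is
cofinite in $O(S)$.

(ii) If $S$ is a good Riemann surface, every cofinite subalgebra of $O(S)$
equals $A_h$ for some holomap $h$.

(iii) If $V$ is a hyperbolic algebraic curve, every cofinite subalgebra of
$O(V)$ equals $A_h$ for some polynomial holomap $h$ from $V$ onto a hyperbolic
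algebraic curve $W$.}
\vskip 5pt

Part (iii) is stronger than the original, where $O(V)$ is assumed to be
generated by finitely many rational functions continuous on $\overline V$, and
the map obtained is rational.

In \cite{AM}, part (i) is proved one branch at a time. Two lemmata on the
semigroup of orders of vanishing are combined with an infinite cancellation
process, whose convergence has to be estimated. The branches are then separated
using the theory of analytic covers. Parts (ii) and (iii) rest on T.~Gamelin's
structure theorem for cofinite algebras \cite{Gam} and on polynomial
approximation. We use none of these steps. We do keep the idea, from \cite{AM},
of composing a given map with generators for the polynomials in the algebra.

Our argument is organized around the formula
\[
A_h=\C[h]+I,
\]
where $I$ is the ideal of functions that vanish to high order on a suitable
finite set. In Section~\ref{sec1} we obtain it from Cramer's rule. In
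Section~\ref{sec2} we show that every cofinite algebra contains such an ideal.
To identify an algebra it is then enough to know which polynomials it contains,
and in Section~\ref{sec3} we finish as in Example~\ref{ex1}.

We quote three textbook results, each stated where it is used: the
interpolation theorem for open Riemann surfaces and, for (iii) only, the
normalization of an algebraic curve and the fact that finite maps preserve
algebraic sets.

\section{Lifting holomorphic functions}\label{sec1}

\begin{definition}
Let $Z$ be a finite subset of a Riemann surface $S$, and let $N\ge1$. The
{\em jet ideal} $I(Z,N)$ consists of the functions in $O(S)$ that vanish to
order at least $N$ at each point of $Z$.
\end{definition}

A jet ideal is the common kernel of finitely many continuous linear
functionals. So every subspace of $O(S)$ that contains one is closed and has
finite codimension. The intersection of two jet ideals contains a third.

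Note that a holomap has finite fibers, and so is not constant near any point of
$S$. By the maximum principle, a Riemann surface that carries a holomap has no
compact component.

The next lemma is the one dimensional case of the classical existence of
universal denominators; see R.~Narasimhan \cite{Nar}. For a recent version on
Stein curves, derived from the normalization theorem, see M.~Putinar
\cite[Lemma~4.2]{Put}. We adapt the traditional determinant argument, applying
it to all the branches at once.

\begin{lemma}\label{local}
Let $h$ be a holomap on a Riemann surface $S$, and let $P\in h(S)$. There is
an $N\ge1$ such that every $w$ in $I(h^{-1}(P),N)$ agrees near $h^{-1}(P)$ with
$F\circ h$, for some $F$ holomorphic in a neighborhood of $P$ in $\C^n$.
\end{lemma}

\bp
Take $P=0$, and let $h^{-1}(0)=\{Q_1,\dots,Q_r\}$. Avoiding finitely many
proper subspaces, choose a linear form $\xi$ on $\C^n$ so that $x=\xi\circ h$
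does not vanish identically near any $Q_j$. Then $x=t_j^{m_j}$ for a suitable
local coordinate $t_j$ centered at $Q_j$. Choose $\varepsilon$ so small that the
coordinate disks $\Delta_j=\{|t_j|^{m_j}<\varepsilon\}$ are disjoint and meet
$E$ at most in their centers. Let $\Delta$ be their union, and let
$d=\sum m_j$.

Let $e_1,\dots,e_d$ be the functions that equal $t_j^{\,l}$, with
$0\le l<m_j$, on one disk $\Delta_j$, and are zero on the others. Sorting the
terms of the Taylor series on $\Delta_j$ by their exponents modulo $m_j$, we can
write any function in $O(\Delta)$ as
\begin{equation}\label{expand}
c_1(x)e_1+\dots+c_d(x)e_d,
\end{equation}
with each $c_i$ holomorphic on $\varepsilon\D$. The same holds for germs at
$\{Q_1,\dots,Q_r\}$, with the $c_i$ holomorphic near $0$.

There are exactly $d$ points $\zeta_1,\dots,\zeta_d$ of $\Delta$ at which
$x=\varepsilon/2$. They are not in $E$, so they have distinct images under $h$.
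Choose a linear form $\eta$ so that $y=\eta\circ h$ takes distinct values at
them. By (\ref{expand}), there is a $d$-by-$d$ matrix $M$, holomorphic on
$\varepsilon\D$, with
\[
(1,y,\dots,y^{d-1})^T=M(x)\,(e_1,\dots,e_d)^T .
\]
Evaluating at $\zeta_1,\dots,\zeta_d$ shows that $M(\varepsilon/2)$ is a factor
of the invertible Vandermonde matrix $\big(y(\zeta_j)^{i-1}\big)$. Therefore
$\delta=\det M$ is not identically zero. By Cramer's rule, each
$\delta(x)e_i$ is a polynomial in $y$ whose coefficients are holomorphic
functions of $x$.

Let $N\ge1$ be at least the order of $\delta(x)$ at each $Q_j$. If $w$ vanishes
to order $N$ at these points, then $w/\delta(x)$ is holomorphic near them.
Expand it as in (\ref{expand}) and multiply by $\delta(x)$. This gives
$w=\sum_{i<d}b_i(x)y^i$ near $h^{-1}(0)$, with the $b_i$ holomorphic near $0$.
Take $F=\sum_{i<d}b_i(\xi)\eta^i$.
\ep

\begin{prop}\label{lift}
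Let $h:S\to U$ be a holomap on a Riemann surface. Then $A_h$ contains a jet
ideal, and for every jet ideal $I\subseteq A_h$ we have
\begin{equation}\label{formula}
A_h=\C[h]+I.
\end{equation}
\end{prop}

\bp
Choose one $N$ that serves in Lemma~\ref{local} for all $P$ in $h(E)$, and let
$w\in I(h^{-1}(h(E)),N)$. For every $P$ in $h(S)$ there is a function $F_P$,
holomorphic near $P$, such that $w=F_P\circ h$ on an open set
$\Omega_P\supseteq h^{-1}(P)$. If $P\in h(E)$, this is the lemma. Otherwise it
holds because $h^{-1}(P)$ is a single point, at which some entry of $h$ is a
local coordinate.

In particular $w$ is constant on fibers, so $w=F\circ h$ for a function $F$ on
$h(S)$. As $h$ is proper, $h(S\setminus\Omega_P)$ is closed in $U$. This set
omits $P$, and $F=F_P$ on the rest of $h(S)$. Thus $F\in O(h(S))$, and
$w\in A_h$.

Now let $I=I(Z,N')$ be any jet ideal in $A_h$. Clearly $\C[h]+I\subseteq A_h$.
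Given $F$ in $O(h(S))$, choose a polynomial $p$ which, at each of the finitely
many points of $h(Z)$, has the same Taylor coefficients of degree less than
$N'$ as a local extension of $F$. Then $F\circ h-p\circ h\in I$.
\ep

\section{Cofinite algebras}\label{sec2}

The theorems of Mittag-Leffler and Weierstrass were extended to open Riemann
surfaces by H.~Behnke, K.~Stein and H.~Florack; see
\cite[Thms.~26.3 and 26.5]{For}. Applied together on each component, they give
the usual interpolation theorem.

\begin{theorem}\label{interp}
Let $S$ be a Riemann surface with no compact component, and let $Y\subset S$ be
closed and discrete. If finitely many Taylor coefficients are prescribed at each
point of $Y$, in some local coordinate, then there is a function in $O(S)$ with
these coefficients.
\end{theorem}

For closed algebras, the following proposition is deduced in \cite{AM} from
Gamelin's theorem. We prove it directly, using the conductor. The last step is
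the standard way of showing that two holomorphic functions generate a principal
ideal, which for entire functions goes back at least to O.~Helmer \cite{Hel}.

\begin{prop}\label{cond}
Let $S$ be a Riemann surface with no compact component. Every subalgebra $A$ of
finite codimension in $O(S)$ contains a jet ideal.
\end{prop}

\bp
The algebra $A$ acts by multiplication on the finite dimensional space
$O(S)/A$. The kernel of this action,
\[
K=\{a\in A: a\,O(S)\subseteq A\},
\]
is an ideal of $O(S)$ and has finite codimension. So the powers of any
$\phi\in O(S)$ are linearly dependent modulo $K$; that is, $p(\phi)\in K$ for
some non-zero polynomial $p$.

We use this twice, choosing $\phi$ each time by Theorem~\ref{interp}. First take
$\phi$ non-constant on every component. We get a function $u$ in $K$ whose zero
set $Y$ is discrete, and hence countable. Next take $\phi$ one-to-one on $Y$. We
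get a function $v$ in $K$ whose zeroes in $Y$ form a finite set $Z$. Let $N\ge1$
be at least the order of $u$ at each point of $Z$.

Let $w\in I(Z,N)$. By Theorem~\ref{interp}, there is a $b$ in $O(S)$ that agrees
with $w/v$ at each point of $Y\setminus Z$, and with $0$ at each point of $Z$,
to the order of $u$ at that point. Then $w-bv$ is divisible by $u$ in $O(S)$.
Hence $w\in uO(S)+vO(S)\subseteq K\subseteq A$.
\ep

\section{Holization theorem}\label{sec3}

Making a singular curve from a subalgebra that contains an ideal of finite
codimension is a construction of M.~Rosenlicht \cite{Ros}; see also
J.-P.~Serre \cite[Ch.~IV]{Ser}. We carry it out on the whole ambient space,
which makes it easy to see that the resulting map is proper. Recall that a
polynomial map $g$ on $\C^k$ is {\em finite} if $\C[z]=\C[z_1,\dots,z_k]$ is a
finitely generated module over $\C[g]$.

\begin{lemma}\label{pinch}
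Let $X\subset\C^k$ be finite and non-empty, and let $N\ge1$. Let $R$ be a unital
subalgebra of $\C[z]$ that contains every polynomial vanishing to order at least
$N$ on $X$. Then there is a finite, proper polynomial map $g:\C^k\to\C^n$ with
$\C[g]=R$. For each $a\notin X$, the derivative $Dg(a)$ is injective and
$g^{-1}(g(a))=\{a\}$.
\end{lemma}

\bp
Let $p_j=\prod_{a\in X}(z_j-a_j)^N$. Let $\mu$ range over the monomials of
degree less than $N|X|$ in each variable, and let $L$ be their span. By repeated
division in each variable, $\C[z]$ is spanned by the products
\[
p_1^{\alpha_1}\cdots p_k^{\alpha_k}\,\mu .
\]
Those with $\alpha\ne0$ lie in $R$, so together with $R\cap L$ they span $R$.
Let the entries of $g$ be the products $p_j\mu$ and a basis of $R\cap L$. The
$p_j$ themselves are among these entries. Therefore $\C[g]=R$, the monomials
$\mu$ generate $\C[z]$ over $\C[g]$, and $|g(z)|\to\infty$ as $|z|\to\infty$.

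If $a\notin X$, choose a polynomial $q$ that vanishes to order at least $N$ on
$X$ and has $q(a)\ne0$. Then $q,z_1q,\dots,z_kq$ all lie in $R=\C[g]$. So $q$ is
non-zero on the whole fiber $g^{-1}(g(a))$, and the equations $z_j=(z_jq)/q$
express $z$ as a holomorphic function of $g(z)$ wherever $q\ne0$. This proves
the last assertion.
\ep

Parts (ii) and (iii) of the theorem both come from the next proposition.

\begin{prop}\label{down}
Let $f:S\to U\subseteq\C^k$ be a holomap on a Riemann surface, and let $A$ be a
unital subalgebra of finite codimension in $A_f$. Then there are a finite, proper
polynomial map $g:\C^k\to\C^n$ and a bounded open set $U'\subseteq\C^n$ such
that

(a) $g$ is an injective immersion off a finite set, and $g^{-1}(U')=U$;

(b) $h=g\circ f$ is a holomap from $S$ into $U'$, and $A=A_h$.
\end{prop}

\bp
By Proposition~\ref{lift}, $A$ has finite codimension in $O(S)$. By
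Proposition~\ref{cond}, it contains some $I(Z,N)$, and we may take $Z$
non-empty. Let $g$ be the map given by Lemma~\ref{pinch} for
\[
X=f(Z),\qquad R=\{p\in\C[z]: p\circ f\in A\}.
\]

(a) The map $g$ is an injective immersion off $X$. Let $B$ be an open ball
containing $g(U)$, and put
\[
U'=B\setminus g(\C^k\setminus U).
\]
This set is open because $g$ is proper. Since $X\subset U$, each point outside
$U$ is alone in its fiber. Hence $g^{-1}(U')=U$.

(b) By (a), $g:U\to U'$ is proper, and so $h:S\to U'$ is proper. If $E$ is the
exceptional set of $f$, then $h$ is an injective immersion off the finite set
$E\cup f^{-1}(X)$. So $h$ is a holomap. By the choice of $R$,
\[
\C[h]=A\cap\C[f].
\]
Both $A$ and $A_h$ contain jet ideals, so there is a jet ideal
$I\subseteq A\cap A_h$. Apply (\ref{formula}) first to $f$ and then to $h$,
using $I\subseteq A\subseteq A_f$:
\[
A=A\cap(\C[f]+I)=(A\cap\C[f])+I=\C[h]+I=A_h .
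\]
\ep

For algebraic curves we need two standard facts
\cite[Ch.~I, \S\S5--6 and Ch.~II, \S5]{Sha}.

\vskip 5pt
(N): If $\CC\subseteq\C^k$ is algebraic of pure dimension one, there are a
Riemann surface $\widetilde\CC$ and a proper holomorphic map
$\nu:\widetilde\CC\to\C^k$, with image $\CC$, that is an injective immersion off
a finite set.

(F): A finite polynomial map sends each algebraic set onto an algebraic set of
the same dimension.

\begin{theorem}\label{main}
(i) For every holomap $h$ on a Riemann surface $S$, the algebra $A_h$ is
cofinite in $O(S)$.

(ii) If $S$ is a good Riemann surface, every cofinite subalgebra of $O(S)$
equals $A_h$ for some holomap $h$.

(iii) If $V$ is a hyperbolic algebraic curve, every cofinite subalgebra of
$O(V)$ equals $A_h$ for some polynomial holomap $h$ from $V$ onto a hyperbolic
algebraic curve $W$.
\end{theorem}

\bp
(i) The unital algebra $A_h$ contains a jet ideal by Proposition~\ref{lift}, so
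it is closed and has finite codimension.

(ii) Let $f$ be a holomap with $\C[f]$ dense. By (i), $A_f$ is closed, so
$A_f=O(S)$. Now apply Proposition~\ref{down}.

(iii) Let $V=\CC\cap U$, and let $A$ be cofinite in $O(V)$. (If $\CC$ is allowed
to have isolated points, see Remark~\ref{isolated}.) With $\nu$ as in (N), put
$S=\nu^{-1}(U)$ and $f=\nu|_S$. Then $f$ is a holomap onto $V$, and
$F\mapsto F\circ f$ is an algebra isomorphism from $O(V)$ onto $A_f$. Apply
Proposition~\ref{down} to the image of $A$, obtaining $g$ and $U'$. By (a), the
restriction $h=g|_V$ is a holomap into $U'$, with image
\[
W=g\big(\CC\cap g^{-1}(U')\big)=g(\CC)\cap U'.
\]
By (F), this is a hyperbolic algebraic curve. By (b),
\[
\{F\circ f:F\in A\}=\{G\circ h\circ f: G\in O(W)\}.
\]
As $f$ is onto $V$, it follows that $A=A_h$.
\ep

\begin{remark}\label{isolated}
{\rm
Suppose $\CC$ has isolated points, and let $S_0$ be the finite set of those in
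$U$. Apply (N) to the rest of $\CC$, and let $S$ be the disjoint union of
$S_1=\nu^{-1}(U)$ and $S_0$, with $f$ the inclusion on $S_0$. Include $S_0$ in
$E$, and let vanishing to order $N$ at a point of $S_0$ mean vanishing there.
Only two steps need comment. In Lemma~\ref{local}, construct $F$ from the points
of the fiber that lie in $S_1$, taking $F=0$ if there are none. Then $F(P)=0$, so
$F\circ h=w$ at the other points of the fiber too. In Proposition~\ref{cond},
apply the result on $S_1$ to the functions in $A$ that vanish on $S_0$, and then
add $S_0$ to $Z$. The remaining arguments are unchanged.
}
\end{remark}

\section{Conclusion}

The proofs of (ii) and (iii) never used that $A$ is closed. Goodness served only
to supply a holomap $f$ with $A_f=O(S)$. Any holomap that is an injective
immersion has this property: take $E$ empty in the proof of
Proposition~\ref{lift}. Conversely, if $A_f=O(S)$ then $f$ is an injective
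immersion, since by Theorem~\ref{interp} the functions in $O(S)$ separate points
and provide local coordinates. So the conclusion of (ii) holds exactly when $S$
embeds properly in some bounded open subset of some $\C^k$.

This is a larger class than the good surfaces. The punctured disk embeds
properly in itself. It is not good, because its bounded holomorphic functions
extend across $0$, and so polynomials in them cannot approximate $1/z$.

Our construction makes no attempt to keep $n$ small, and does not address the
questions about the least embedding dimension raised in \cite{AM}.

\end{document}
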